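\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}
\newcommand{\cut}{\operatorname{cut}}

\title{A Short Proof that the Joint Crossing Number\\ is Hard, Even in the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The joint crossing number of two graphs in a surface is the least number of
crossings between them when both are embedded there. Hlin\v{e}n\'y and Salazar
proved that its three usual variants are NP-hard in each orientable surface of
genus at least~$6$, even for simple $3$-connected graphs, and Hlin\v{e}n\'y
later reached genus~$3$. Both proofs rest on the hardness of the anchored
crossing number. We give a short direct reduction from {\sc Max-Cut}, which
works in every orientable surface other than the sphere.
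\end{abstract}

\section{Introduction}

Two graphs that embed in the same surface need not embed there disjointly.
Negami~\cite{Neg}, who met this phenomenon while studying diagonal flips in
triangulations, asked how few crossings between the two graphs suffice. The
answer is their {\em joint crossing number}. If each graph comes with an
embedding that may only be moved by a homeomorphism of the surface, one gets
the {\em joint homeomorphic crossing number}. Allowing only
orientation-preserving (OP) homeomorphisms gives the {\em joint
OP-homeomorphic crossing number}.

The early work concerned bounds. Negami~\cite{Neg} gave an upper bound for
every surface. Archdeacon and Bonnington~\cite{AB} solved the homeomorphic
variant in the projective plane and determined it up to a constant factor in
the torus. Richter and Salazar~\cite{RS} treated embeddings of large
representativity. Our subject is the complexity of the following problems, in
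which $\Sigma$ is a fixed orientable surface.

\medskip
\noindent{\sc Joint Crossing Number}\\
{\bf Input:} Two graphs that embed in $\Sigma$, and an integer $k$.\\
{\bf Question:} Can both be embedded in $\Sigma$ so that they cross at most
$k$ times?

\medskip
\noindent{\sc Joint (OP-)Homeomorphic Crossing Number}\\
{\bf Input:} Two graphs embedded in $\Sigma$, and an integer $k$.\\
{\bf Question:} Can each be moved by an (orientation-preserving) homeomorphism
of $\Sigma$ so that they cross at most $k$ times?
\medskip

Answering a question from Schaefer's survey~\cite{Sch}, Hlin\v{e}n\'y and
Salazar~\cite{HS} showed that all three problems are NP-hard in genus $6$ and
higher, even for simple $3$-connected graphs. They start from the reduction of
SAT to the anchored crossing number by Cabello and Mohar~\cite{CM}, together
with further properties read off from its construction. They then spend one
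handle for each vertex that must be held in a prescribed face, and use a
weighted ladder to make six such anchors act as many.
Hlin\v{e}n\'y~\cite{Hli} lowered the genus to~$3$, the smallest value we know
of, by strengthening the theorem of~\cite{CM} and applying the handle gadgets
of~\cite{HS} to the result. We prove the following.

\begin{theorem}\label{thm:main}
Fix $h\geq1$. In the orientable surface of genus $h$, each of {\sc Joint
Crossing Number}, {\sc Joint Homeomorphic Crossing Number} and {\sc Joint
OP-Homeomorphic Crossing Number} is NP-hard, even for pairs of simple
$3$-connected graphs.
\end{theorem}

The proof uses no anchored drawings. Its key observation is that two copies of
a {\em twisted} toroidal grid cross least often only when they are drawn as
duals of each other. This follows from a $2\times2$ determinant, and it fixes
the positions of all their vertices at once. We add light horizontal paths to
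one grid and light vertical paths to the other. Each path has two possible
positions, and choosing the best ones amounts to solving {\sc Max-Cut}. Beyond
elementary surface topology, we rely only on the NP-hardness of {\sc Max-Cut}
and, for $h\geq2$, on the additivity of the genus.

Several devices are borrowed. Overlaying two grid-like graphs, encoding a bit
by the side of a line on which a path runs, and encoding the input by small
changes of edge weights are ideas of Cabello and Mohar~\cite{CM}.
From~\cite{HS} we take the use of wheels to obtain $3$-connectivity, of
nonplanar subgraphs to occupy handles, and of oppositely ordered weights to
break a symmetry.

Section~\ref{sec:basic} fixes the terminology and disposes of edge weights and
connectivity. Section~\ref{sec:grids} studies the twisted grids.
Section~\ref{sec:reduction} contains the reduction, and
Section~\ref{sec:conclusions} closes with a few remarks.

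\section{Basic Concepts}\label{sec:basic}

We write $\mathcal S_h$ for the orientable surface of genus $h$. Graphs have no
loops. A {\em joint embedding} of disjoint graphs $(G_1,G_2)$ is a drawing of
their union that restricts to an embedding of each. We call $G_1$ {\em red} and
$G_2$ {\em blue}. No vertex of one colour lies on the graph of the other
colour. As usual, red and blue edges meet in finitely many points, and we may
take these to be transversal crossings, since a touching can be removed
locally. As in~\cite{HS}, embeddings need not be cellular (but see
Section~\ref{sec:conclusions}). Two drawings of a graph are {\em homeomorphic}
if a homeomorphism of the surface takes each vertex and edge of the first to
the same vertex or edge of the second.

If the edges have weights $w$, a crossing of $e$ and $f$ {\em costs}
$w(e)w(f)$. The cost of a joint embedding is the total cost of its crossings.

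The next construction removes weights and provides simplicity and
$3$-connectivity in one step. Let $G$ be an embedded connected graph with at
least one edge and with integer weights, all at least~$3$. Replace each edge
$e$ by $w(e)$ parallel {\em strands} running close to $e$. Then add a small
circle around each vertex, and make its intersections with the strands into new
vertices. Call the resulting unweighted embedded graph $\widehat G$.

\begin{proposition}\label{pro:wheels}
Let $G_1,G_2$ be two such embedded weighted graphs in $\mathcal S_h$.
\begin{enumerate}[(a)]
\item $\widehat G_1$ and $\widehat G_2$ are simple and $3$-connected.
\item If $(G_1,G_2)$ has a joint OP-homeomorphic embedding of cost $k$, then
$(\widehat G_1,\widehat G_2)$ has one with $k$ crossings.
\item If $(\widehat G_1,\widehat G_2)$ has any joint embedding with $k$
crossings, then $(G_1,G_2)$ has a joint embedding of cost at most $k$.
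\end{enumerate}
\end{proposition}

\begin{proof}
(a) The graph $\widehat G_i$ consists of disjoint wheels, one for each vertex
of $G_i$, and of a matching of size at least $3$ between two wheels for each
edge of $G_i$. So it is simple. After any two vertices are deleted, each wheel
is still connected and each matching still has an edge.

(b) Perform the construction in the given joint embedding, with circles small
enough to be uncrossed. A crossing of $e$ and $f$ becomes $w(e)w(f)$ crossings.

(c) The strands are internally disjoint paths between the centres of the
wheels. Choose one strand for each edge, uniformly and independently. This
gives a joint embedding of $(G_1,G_2)$. A crossing between strands of $e$ and
$f$ is kept with probability $1/(w(e)w(f))$ and then costs $w(e)w(f)$. Hence
the expected cost is at most $k$.
\qed\end{proof}

To pass from the torus to higher genus we use a classical fact.

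\begin{theorem}[Battle, Harary, Kodama and Youngs \cite{BHKY}]\label{thm:add}
The orientable genus of a graph is the sum of the genera of its components.
\end{theorem}

\section{Joint Embeddings of Twisted Grids}\label{sec:grids}

Let $p\geq5$ and $N=p^2+1$. Let $\Lambda$ be the lattice generated by the
orthogonal vectors $(p,-1)$ and $(1,p)$, that is,
\[
\Lambda=\{(x,y)\in\Z^2:\ x+py\equiv0 \pmod N\}.
\]
Every nonzero vector of $\Lambda$ is longer than $p$. In the torus
$\mathbb R^2/\Lambda$ we draw two grids (see Figure~\ref{fig:grids}):
\begin{itemize}
\item the red grid $F_1$, formed by the lines $x\in\Z$ and $y\in\Z+\half$;
\item the blue grid $F_2$, formed by the lines $x\in\Z+\half$ and $y\in\Z$.
\end{itemize}
The vertices are the points where two lines of the same colour meet. We call
this the {\em standard drawing}. Each grid has $N$ vertices, $2N$ edges and $N$
square faces. Each edge is crossed once, so there are $2N$ crossings.

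We need two properties of $F_i$. First, closed walks of length at most $4$ lift
to closed walks in the plane. So $F_i$ is simple and triangle-free, and its
only $4$-cycles are the boundaries of the $N$ squares. Second, a horizontal
step changes $x+py$ by $1$ and a vertical step changes it by $p$, and both
numbers are coprime to $N$. So the horizontal edges of $F_i$ form a single
cycle $R_i$, and the vertical edges form a single cycle $C_i$. This is the
purpose of the twist.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.35]
\fill[black!25] (0,0) rectangle (.5,.5);
\fill[black!12] (2,2) rectangle (2.5,2.5);
\fill[black!12] (3.5,2) rectangle (4,2.5);
\node at (.25,.25) {$Z$};
\foreach \x in {0,...,5}{
  \draw[red,very thick] (\x,-.7)--(\x,3.3);
  \node[below] at (\x,-.7) {\scriptsize$\x$};}
\foreach \y in {-.5,.5,1.5,2.5} \draw[red,very thick] (-.7,\y)--(5.4,\y);
\foreach \x in {-.5,.5,1.5,2.5,3.5,4.5}
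  \draw[blue,very thick] (\x,-.7)--(\x,3.3);
\foreach \y in {0,...,3}{
  \draw[blue,very thick] (-.7,\y)--(5.4,\y);
  \node[left] at (-.7,\y) {\scriptsize$\y$};}
\draw[red] (1,2.25)--(5,2.25) node[right] {$P_1$};
\foreach \x in {1,...,5} \fill[red] (\x,2.25) circle (1.6pt);
\draw[blue] (2.25,1)--(2.25,3.3) node[above] {$Q_1$};
\draw[blue] (3.75,1)--(3.75,3.3) node[above] {$Q_2$};
\foreach \y in {1,2,3}{
  \fill[blue] (2.25,\y) circle (1.6pt);
  \fill[blue] (3.75,\y) circle (1.6pt);}
\end{tikzpicture}
\caption{Part of the standard drawing of the two grids (thick), with the light
paths of Section~\ref{sec:reduction} (thin) for $s_1=t_1=1$ and $t_2=-1$.
The paths are forced to cross in the lightly shaded squares.}
\label{fig:grids}
\end{figure}

\begin{lemma}\label{lem:dual}
Every joint embedding of $(F_1,F_2)$ in the torus has at least $2N$ crossings.
If it has exactly $2N$, then it is homeomorphic to the standard drawing with
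$F_2$ relabelled by one of its automorphisms.
\end{lemma}

\begin{proof}
Consider first $F_i$ alone. By Euler's formula it has at least $N$ faces, with
equality only if all faces are discs. Each face has length at least $4$, and
the lengths sum to $4N$. So there are exactly $N$ faces, each a disc bounded by
a $4$-cycle. Two faces with the same boundary would form a sphere, so every
$4$-cycle bounds exactly one face. Thus the embedding of $F_i$ is homeomorphic
to the standard one. In particular, $R_i$ and $C_i$ cross $N$ times with the
same sign, and their algebraic intersection number is $R_i\cdot C_i=\pm N$.

On $H_1(\mathcal S_1;\Z)=\Z^2$ the intersection number is the determinant. By
the product rule for determinants,
\[
(R_1\cdot R_2)(C_1\cdot C_2)-(R_1\cdot C_2)(C_1\cdot R_2)
=(R_1\cdot C_1)(R_2\cdot C_2)=\pm N^2 .
\]
Let $\alpha,\alpha',\beta,\beta'$ be the numbers of crossings of the four pairs
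of cycles on the left, in that order. Each is at least the absolute value of
the corresponding intersection number. Therefore
\[
N^2\leq\alpha\alpha'+\beta\beta'
\leq\Big(\frac{\alpha+\alpha'}2\Big)^2+\Big(\frac{\beta+\beta'}2\Big)^2
\leq\Big(\frac{\alpha+\alpha'+\beta+\beta'}2\Big)^2,
\]
and there are at least $2N$ crossings.

Suppose there are exactly $2N$. Then all three inequalities are tight. After
exchanging the names $R_2$ and $C_2$ if necessary, we have $\alpha=\alpha'=0$
and $\beta=\beta'=N$. So $R_2$ lies in the annulus $\mathcal S_1\setminus R_1$,
which the $N$ edges of $C_1$ divide into the $N$ red faces. If $R_2$ missed one
of these edges, it would lie in a disc, contrary to $R_2\cdot C_2\neq0$. Hence
it crosses each of them exactly once, and so it traverses every red face once,
between the left and right sides. In the same way $C_2$ traverses every red
face once, between the bottom and top sides.

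It follows that $R_2$ and $C_2$ meet in every red face. They meet only in the
$N$ blue vertices. So each red face contains exactly one blue vertex, joined by
one blue arc to each of its four sides. Put $F_1$ in its standard position,
with the crossings at the midpoints of its edges, and straighten the four arcs
in each face. Now $F_2$ lies on the blue lines, as claimed.
\qed\end{proof}

Changing four weights removes the automorphism. Put $c=4N+2$ and
$Z=[0,\half]^2$. Four edges of the standard drawing contain a side of the
square $Z$, one vertical and one horizontal of each colour. Call them {\em
special}. Give weight $c+1$ to the two vertical special edges, weight $c-1$ to
the two horizontal ones, and weight $c$ to all other edges. In the standard
drawing each edge of weight $c+1$ crosses an edge of weight $c-1$, so the cost
is
\[
K:=2Nc^2-2 .
\]

\begin{lemma}\label{lem:rigid}
Every joint embedding of the weighted pair $(F_1,F_2)$ in the torus of cost at
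most $K$ is homeomorphic to the standard drawing.
\end{lemma}

\begin{proof}
More than $2N$ crossings would cost at least
$(2N+1)(c-1)^2>(2N+1)(c^2-2c)=2Nc^2$. So Lemma~\ref{lem:dual} applies, with
some automorphism $\varphi$, and every edge is crossed exactly once. Write the
weight of $e$ as $c+\delta_e$. The numbers $\delta_e$ sum to zero in each
colour, so the cost is $2Nc^2+\sum\delta_e\delta_f$, summed over the crossing
pairs. For this to be at most $K$, each red special edge must cross the blue
special edge with the opposite value of $\delta$, as it does in the standard
drawing.

Thus $\varphi$ fixes both blue special edges. They are consecutive sides of a
unique blue square, so $\varphi$ fixes the four vertices of that square. Each
edge lies in exactly two $4$-cycles. Hence, if $\varphi$ fixes the vertices of
a square, it also fixes those of the adjacent squares. So $\varphi$ is the
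identity.
\qed\end{proof}

\section{Reduction from Max-Cut: Proof of Theorem~\ref{thm:main}}
\label{sec:reduction}

Let $X$ be a simple graph on the vertex set $\{1,\dots,n\}$. For
$t\in\{\pm1\}^n$, let $\cut(t)$ be the number of edges $uv$ with
$t_u\neq t_v$. Given $X$ and an integer $q$ with $1\leq q\leq|E(X)|$, the
problem {\sc Max-Cut} asks whether $\cut(t)\geq q$ for some $t$. It is
NP-complete~\cite{GJS}.

We first express it by a sum of products of positive numbers. Put $m=2|E(X)|$
and $L=16mn$. List the edges of $X$ as $u_1v_1,\dots,u_mv_m$, writing each edge
twice in succession. Define $m\times n$ matrices $a$ and $b$ by
\[
a_{iu_i}=a_{iv_i}=(-1)^i,\qquad b_{iu_i}=1,\qquad b_{iv_i}=-1,
\]
with all other entries zero. Every column of $a$ and every row of $b$ sums to
zero. So for $s\in\{\pm1\}^m$ and $t\in\{\pm1\}^n$ we have
\[
\Phi(s,t):=\sum_{i=1}^m\sum_{j=1}^n(4+a_{ij}t_j)(4+b_{ij}s_i)
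=L+\sum_{i=1}^m(-1)^is_i\,(t_{u_i}-t_{v_i}).
\]
The best choice of $s_i$ makes the $i$-th term of the last sum
$-|t_{u_i}-t_{v_i}|$. Consequently,
\begin{equation}\label{eq:cut}
\min_s\Phi(s,t)=L-4\cut(t).
\end{equation}

Now take the weighted grids of Section~\ref{sec:grids} with $p=2m+2n+3$, and
multiply all their weights by $M:=(c+1)L$. We work in the rectangle
$[-\half,2n+1]\times[-\half,2m+1]$. Its diameter is less than $p$, so it
projects injectively to the torus. Given $s$ and $t$, add the following {\em
light} paths to the standard drawing (see Figure~\ref{fig:grids}).
\begin{itemize}
\item For $i=1,\dots,m$, the red path $P_i$ is the horizontal segment with
vertices $(x,\,2i+s_i/4)$, where $x=1,\dots,2n+1$. For $j=1,\dots,n$ and
$\tau=\pm1$, its edge between $x=2j$ and $x=2j+\tau$ is called $e_{ij}^\tau$
and has weight $4+a_{ij}\tau$.
\item For $j=1,\dots,n$, the blue path $Q_j$ is the vertical segment with
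vertices $(2j+t_j/4,\,y)$, where $y=1,\dots,2m+1$. For $i=1,\dots,m$ and
$\tau=\pm1$, its edge between $y=2i$ and $y=2i+\tau$ is called $f_{ij}^\tau$
and has weight $4+b_{ij}\tau$.
\end{itemize}
Each new vertex subdivides a grid edge of its own colour, and both halves keep
the weight of that edge. The light edges have weights in $\{3,4,5\}$ and total
weight~$L$.

Call the resulting joint embedding $D(s,t)$, and its red and blue graphs $G_1$
and $G_2$. These connected weighted graphs do not depend on $s$ and $t$. Nor do
their separate embeddings, up to isotopies of the torus that fix $Z$: changing
a sign merely slides a path along the grid edges that carry its vertices. We
prescribe these embeddings and set
\[
k:=M^2K+McL+L-4q .
\]

\begin{theorem}\label{thm:torus}
If $\cut(t)\geq q$ for some $t$, then some $D(s,t)$ costs at most $k$.
Conversely, if any joint embedding of $(G_1,G_2)$ in the torus costs at most
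$k$, then $\cut(t)\geq q$ for some $t$.
\end{theorem}

\begin{proof}
In $D(s,t)$ the crossings between the grids cost $M^2K$. Each light edge
crosses one grid edge, of weight $Mc$, and these crossings cost $McL$ in total.
Finally, $P_i$ and $Q_j$ cross once, in the edges $e_{ij}^{t_j}$ and
$f_{ij}^{s_i}$. The total cost is $M^2K+McL+\Phi(s,t)$, and the first claim
follows from~\eqref{eq:cut}.

Now consider any joint embedding of cost at most $k$. We examine its three
kinds of crossings in turn.

\smallskip\noindent{\em Grid with grid.}
Since $McL+L\leq M^2$, we have $k<M^2(K+1)$. So in their original integer
weights the two grids cost at most $K$. By Lemma~\ref{lem:rigid} we may assume
that they form the standard drawing.

\smallskip\noindent{\em Paths with grids.}
The vertices of $P_i$ lie on the red edges $\{x\}\times[2i-\half,2i+\half]$,
each strictly above or below the blue line $y=2i$. Since $G_1$ is embedded, an
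edge of $P_i$ runs inside a face of $F_1$ incident with both of its ends. The
only such face is the square $[x,x+1]\times[2i-\half,2i+\half]$ between them.
So the edge crosses the vertical blue line that bisects this square. No special
edge meets the square, so any grid edge it crosses has weight $Mc$. The same
holds for $Q_j$, with colours and coordinates exchanged.

These forced crossings cost $McL$. Less than $L$ of the budget remains, and
$L<Mc$. So the light edges cross the grids nowhere else. In particular, $P_i$
stays on one side of the line $y=2i$. Put $s_i=1$ if it is above and $s_i=-1$
if it is below. Likewise put $t_j=1$ or $t_j=-1$ according as $Q_j$ stays to
the right or to the left of the line $x=2j$.

\smallskip\noindent{\em Paths with paths.}
For each $i$ and $j$, consider the square with opposite corners $(2j,2i)$ and
$(2j+t_j/2,\,2i+s_i/2)$. Its sides lie on the grids. The edge $e_{ij}^{t_j}$
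starts on the side $x=2j$, enters the square, and can leave it only through the
opposite side. Similarly, $f_{ij}^{s_i}$ starts on the side $y=2i$ and runs
inside the square to the opposite side. So these two edges cross, and the
crossings between light edges cost at least $\Phi(s,t)$.

\smallskip
Altogether $M^2K+McL+\Phi(s,t)\leq k$, that is, $\Phi(s,t)\leq L-4q$.
By~\eqref{eq:cut}, $\cut(t)\geq q$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
No drawing $D(s,t)$ meets the interior of $Z$. Attach $h-1$ handles there to
obtain $\mathcal S_h$. Embed a blue copy of $K_5$ on each handle, and join each
copy by one edge to the blue vertex $(\half,0)$, which is a corner of $Z$. Give
all the new edges weight $k+1$, and call the enlarged blue graph $G_2^+$. The
reduction outputs $\widehat{G_1}$ and $\widehat{G_2^+}$, their embeddings in
$\mathcal S_h$, and $k$. All weights are at least $3$ and polynomially bounded
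in $m+n$, so this takes polynomial time. Both graphs are simple and
$3$-connected by Proposition~\ref{pro:wheels}(a).

Suppose that $(X,q)$ is a yes-instance. Then some $D(s,t)$ costs at most $k$,
and the new edges add no crossing to it. By Proposition~\ref{pro:wheels}(b),
the output has a joint OP-homeomorphic embedding with at most $k$ crossings. So
it is a yes-instance of all three problems.

Conversely, suppose that the output is a yes-instance of any of the three
problems. By Proposition~\ref{pro:wheels}(c), $(G_1,G_2^+)$ has a joint
embedding in $\mathcal S_h$ of cost at most $k$. No edge of weight $k+1$ is
crossed. Let $Y$ be the graph obtained from the drawing of $G_1$ and $G_2$ by
making each crossing a vertex. The disjoint union of $Y$ and $h-1$ copies of
$K_5$ is embedded in $\mathcal S_h$, so $Y$ embeds in the torus by
Theorem~\ref{thm:add}. In such an embedding each added vertex is a crossing or
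a removable touching of the same two edges as before. Thus $(G_1,G_2)$ has a
joint embedding in the torus of cost at most $k$, and $(X,q)$ is a yes-instance
by Theorem~\ref{thm:torus}.
\qed\end{proof}

\section{Conclusions}\label{sec:conclusions}

Two planar graphs can always be drawn disjointly in the sphere, so the bound
$h\geq1$ in Theorem~\ref{thm:main} cannot be lowered.

The theorem also holds if the input embeddings must be cellular. The only face
in our construction that is not a disc is the red face containing the $h-1$ new
handles. Cut it into a disc by $2(h-1)$ red triangles of weight $3$ through the
red vertex $(0,\half)$, drawn within $Z$ and its handles. They cross only edges
of weight $k+1$, in a way that does not depend on $s$ and $t$. Let $\lambda$ be
one more than the cost of these crossings. Multiply all other red weights by
$\lambda$, and replace the threshold by $\lambda(k+1)-1$. A drawing $D(s,t)$
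that met the old threshold meets the new one. Conversely, deleting the
triangles from a drawing that meets the new threshold leaves a drawing of cost
at most $k$ in the old weights.

Hlin\v{e}n\'y and Salazar~\cite{HS} mention as an open problem whether, in the
torus, some optimal joint embedding always places all vertices of one graph in
a single face of the other. Lemma~\ref{lem:dual} shows that this fails in all
three variants: in every optimal joint embedding of the unweighted twisted
grids, each face of either grid contains exactly one vertex of the other.

Our instances have vertices of large degree, namely the centres of the wheels.
It would be interesting to have an equally short proof for cubic graphs.

\end{document}
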